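\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Short Construction of Rigid Minimal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact metric space is minimal if it carries a continuous self-map with all forward orbits dense. Boro\'nski, \v Cin\v c and Fory\'s-Krawiec proved that uncountably many minimal spaces have no homeomorphism other than the identity, and that minimal maps on such spaces attain every finite entropy. We give a short direct proof. The points of one backward orbit of a minimal homeomorphism are replaced by cubes of increasing dimension, and the new space and the new map are each given by one formula. This works over every infinite finite-dimensional minimal system with an invertible map. The same formula for the space, applied on the torus, gives their other two theorems, on spaces without minimal noninvertible maps and on decomposable Slovak spaces.
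\end{abstract}

\maketitle

\section{Introduction}

A continuous self-map of a compact metric space is \emph{minimal} when all its forward orbits are dense, and a space that carries such a map is itself called \emph{minimal}. A minimal space need not carry both invertible and noninvertible minimal maps. The torus does, by Kolyada, Snoha and Trofimchuk \cite{KST}. The circle has only invertible ones, by Auslander and Katznelson \cite{AK}, and Bruin, Kolyada and Snoha \cite{BKS} found a continuum that has only noninvertible ones.

The subject of this paper is minimal spaces with very few homeomorphisms. Downarowicz, Snoha and Tywoniuk \cite{DST} constructed \emph{Slovak spaces}, whose only homeomorphisms are the powers of a minimal one. Boro\'nski, Clark and Oprocha \cite{BCO} introduced the wider class of \emph{almost Slovak spaces}. Boro\'nski, \v Cin\v c and Fory\'s-Krawiec \cite[Theorem 4.1]{BCF} then showed that the homeomorphism group of a minimal space can be \emph{degenerate}, that is, trivial. In Section~\ref{sec:rigid} we give a simpler proof of their theorem.

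\medskip\noindent
{\bfseries Theorem \ref{thm:main}. }{\it There are uncountably many pairwise nonhomeomorphic minimal spaces whose only homeomorphism is the identity. Every real $r\geq0$ is the topological entropy of a minimal map on such a space. In both statements the spaces can be taken to be continua.}
\medskip

The proof in \cite{BCF} is the only earlier one known to us. It adapts the iterated inverse limits of \cite{BCO} to insert pseudo-arcs and Knaster continua along an orbit in a suspension, which produces a Slovak space. It then collapses a null sequence of pseudo-arcs, identifies the quotients by a theorem of Bing, and studies how a homeomorphism shifts the exceptional composant.

None of these steps is needed below. A noninvertible map does not require the inserted continua to be homeomorphic; it only has to map each of them into the next. We therefore insert cubes of \emph{different dimensions} along a backward orbit, and map them to one another by forgetting coordinates. Each cube is a path component, so every homeomorphism preserves it, and density forces the homeomorphism to be the identity. Rigidity uses only the topological invariance of dimension. The statement on entropy uses Bowen's classical estimates and, as in \cite{BCF}, a minimal Cantor system of prescribed entropy.

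The ingredients have a history. Obtaining rigidity by making the members of a dense family topologically distinct goes back to de Groot and Wille \cite{GW}. Cutting path components along an orbit with an oscillating function is the idea of \cite{DST}, developed further by Akin and Rautio \cite{AR}. Recording the values of a discontinuous function along orbits is a standard source of almost one-to-one extensions; see \cite{D}, and \cite{Borel} for a recent use with prescribed fibers. Altering half of an orbit to lose invertibility appears in \cite{KST} and \cite{BCF}. Extensions of Cantor systems whose nontrivial fibers are arcs, or cubes of one fixed dimension, are due to Floyd \cite{Fl} and to Deeley, Putnam and Strung \cite{DPS}. Balibrea et al.\ \cite{BDHSS} constructed minimal maps on all perfect compacta with a dense set of one-point components, a class that contains our disconnected examples. We use no results from these papers.

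Sections~\ref{sec:almost} and~\ref{sec:dec} are not needed for Theorem~\ref{thm:main}. They show that the same construction also gives the other two theorems announced in \cite{BCF}.

\medskip\noindent
{\bfseries Theorem \ref{thm:noninv}. }{\it There is a minimal continuum, neither a circle nor a Slovak space, on which every minimal map is a homeomorphism.}

\medskip\noindent
{\bfseries Theorem \ref{thm:dec}. }{\it There are uncountably many pairwise nonhomeomorphic decomposable continua of each of the following kinds: {\rm(D1)} Slovak; {\rm(D2)} almost Slovak but not Slovak; {\rm(D3)} minimal with degenerate homeomorphism group.}
\medskip

Our proof of Theorem~\ref{thm:main} applies to any minimal homeomorphism of an infinite finite-dimensional compact metric space. This suggests a question.

\begin{que}
Does every minimal homeomorphism of an infinite-dimensional compact metric space have an almost one-to-one extension to a space with degenerate homeomorphism group?
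\end{que}

\section{Preliminaries}

\subsection{Basic notions and facts}
All maps are continuous, $\N=\{0,1,\dots\}$ and $I=[0,1]$. Let $X$ be a compact metric space, with metric $d$ and homeomorphism group $\HH(X)$. A map $T:X\to X$ is minimal exactly when no nonempty proper closed set is mapped into itself. Minimal maps are onto, and the inverse of a minimal homeomorphism is minimal.

A \emph{continuum} is a compact connected metric space with more than one point. It is \emph{decomposable} if two proper subcontinua cover it. An infinite $X$ is \emph{Slovak} if $\HH(X)$ is generated by a minimal homeomorphism. It is \emph{almost Slovak} if the group generated by some minimal homeomorphism contains $F^2$ for every $F\in\HH(X)$.

A surjection $\pi:Y\to X$ of compact metric spaces is \emph{almost one-to-one} if its one-point fibers form a dense subset of $Y$. The following properties are standard.

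\begin{lem}\label{lem:a11}
Let $\pi:Y\to X$ be almost one-to-one.
\begin{enumerate}
\item[(a)] If $E\subset Y$ and $\pi(E)$ is dense, then $E$ is dense.
\item[(b)] If $\pi\circ S=T\circ\pi$ and $T$ is minimal, then $S$ is minimal.
\item[(c)] If $F:Y\to Y$ maps $\pi^{-1}(x)$ into itself for a dense set of $x\in X$, then $F=\id_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) we have $\pi(\overline E)=X$, so $\overline E$ contains every one-point fiber. For (b), apply (a) to forward orbits. In (c), part (a) shows that $\pi\circ F=\pi$ on a dense set, hence everywhere. So $F$ fixes every one-point fiber, and these are dense.
\end{proof}

We quote the following facts on topological entropy.
\begin{enumerate}
\item[(E1)] If $\pi\circ S=T\circ\pi$ for a surjection $\pi:Y\to X$ of compact metric spaces, then
\[\htop(T)\leq\htop(S)\leq\htop(T)+\sup_{x\in X}\htop(S,\pi^{-1}(x))\]
\cite[Theorem 17]{Bo}. Here $\htop(S,K)$ is computed from the $(k,\varepsilon)$-separated subsets of $K$. In particular it is zero if an iterate of $S$ maps $K$ to a point.
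\item[(E2)] A flow $(\Phi_t)$ on a compact metric space satisfies $\htop(\Phi_t)=t\,\htop(\Phi_1)$ for $t>0$ \cite[Proposition 21]{Bo}.
\item[(E3)] Every real $r>0$ is the entropy of a minimal two-sided subshift \cite{Gr}. The subshift can be chosen Toeplitz, so that it is an almost one-to-one extension of an odometer (\cite{DL}; see \cite{Dr} for a direct construction).
\end{enumerate}

\subsection{Inserting cubes}\label{sub:cubes}
Write $q|m$ for the first $m$ terms of a sequence $q$. Fix a dense sequence $(q_i)_{i\in\N}$ in the Hilbert cube $I^\N$. For each $m\geq1$, every tail of $(q_i|m)_{i\in\N}$ is dense in $I^m$. Given numbers $t_0>t_1>\cdots$ tending to $0$, linear interpolation gives a map
\[\gamma:(0,\infty)\to I^\N\quad\text{with}\quad\gamma(t_i)=q_i\ \text{ for all }i.\]
For a countable family of maps $\rho_n:X\to[0,\infty)$ and integers $m_n\geq1$, put
\begin{equation}\label{eq:Y}
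Y=\Bigl\{(x,y)\in X\times\prod_n I^{m_n}:\ y_n=\gamma(\rho_n(x))|m_n\ \text{ whenever }\rho_n(x)>0\Bigr\},
\end{equation}
and let $\pi(x,y)=x$. Each condition in \eqref{eq:Y} fails on an open set, so $Y$ is compact and metrizable. In the fiber over $x$, the coordinates $y_n$ with $\rho_n(x)=0$ are free and the others are determined by $x$. Thus $\pi$ is a closed surjection with connected fibers, and so preimages of continua are continua.

\begin{lem}\label{lem:path}
If $\rho_n\circ\pi$ vanishes at one point of a path in $Y$, then it vanishes along the whole path.
\end{lem}

\begin{proof}
Otherwise there is a path $\omega:I\to Y$ such that $u=\rho_n\circ\pi\circ\omega$ vanishes at $1$ and nowhere else. For all large $i$ the intermediate value theorem gives $s_i$ with $u(s_i)=t_i$, and necessarily $s_i\to1$. But the coordinate $y_n$ of $\omega(s_i)$ is $q_i|m_n$, which does not converge.
\end{proof}

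\section{Minimal spaces with no homeomorphism but the identity}\label{sec:rigid}

\begin{thm}\label{thm:ext}
Let $T$ be a minimal homeomorphism of an infinite finite-dimensional compact metric space $X$. Each sequence of integers $\dim X<m_0<m_1<\cdots$ gives a minimal almost one-to-one extension $(Y,S)$ of $(X,T)$ with
\[\HH(Y)=\{\id_Y\}\quad\text{and}\quad\htop(S)=\htop(T).\]
Different sequences give nonhomeomorphic spaces. If $X$ is a continuum, so is $Y$.
\end{thm}

\begin{proof}
Fix $p\in X$. The forward orbit of $Tp$ is dense and misses $p$, so there are $k_i\to\infty$ such that $t_i=d(T^{k_i}p,p)$ strictly decreases to $0$. Define $Y$ by \eqref{eq:Y}, using these $t_i$ and
\[\rho_n(x)=d(T^nx,p),\qquad n\in\N.\]
The only zero of $\rho_n$ is $p_n=T^{-n}p$, and the points $p_n$ are distinct. So $K_n=\pi^{-1}(p_n)$ is a cube of dimension $m_n$, and all other fibers are points. If $X$ is a continuum, so is $Y=\pi^{-1}(X)$. Since $\rho_n\circ T=\rho_{n+1}$, the formula
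\[S(x,y_0,y_1,y_2,\dots)=(Tx,\ y_1|m_0,\ y_2|m_1,\ \dots)\]
defines a map $S:Y\to Y$ with $\pi\circ S=T\circ\pi$.

\emph{Minimality.} Let $(p_n,y)\in K_n$. The points $x_i=T^{k_i-n}p$ tend to $p_n$, and once $k_i>n$ the fiber over $x_i$ is a single point $(x_i,y^i)$. For $j\neq n$ we have $y^i_j\to y_j$, because $\rho_j(p_n)>0$. Also $y^i_n=\gamma(t_i)|m_n=q_i|m_n$ tends to $y_n$ along a subsequence. Hence $\pi$ is almost one-to-one, and $S$ is minimal by Lemma~\ref{lem:a11}(b).

\emph{Entropy.} The iterate $S^{n+1}$ maps $K_n$ to the single point over $Tp$. So every fiber has entropy zero, and (E1) gives $\htop(S)=\htop(T)$.

\emph{Rigidity.} By Lemma~\ref{lem:path}, each $K_n$ is a path component of $Y$. Any other compact path component is embedded in $X$ by $\pi$. So the cubes $K_n$ are exactly the compact path components of dimension greater than $\dim X$. In particular, for the given $X$, the topology of $Y$ determines the sequence $(m_n)$. As the numbers $m_n$ are distinct, each $F\in\HH(Y)$ maps every $K_n$ onto itself. The points $p_n$ are dense in $X$, so $F=\id_Y$ by Lemma~\ref{lem:a11}(c).
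\end{proof}

\begin{thm}\label{thm:main}
There are uncountably many pairwise nonhomeomorphic minimal spaces whose only homeomorphism is the identity. Every real $r\geq0$ is the topological entropy of a minimal map on such a space. In both statements the spaces can be taken to be continua.
\end{thm}

\begin{proof}
Applied to an irrational rotation of the circle, Theorem~\ref{thm:ext} gives uncountably many such continua, with minimal maps of entropy $0$. For $r>0$, apply it to a minimal subshift of entropy $r$ from (E3).

To obtain continua when $r>0$, we change the base to a suspension, as in \cite{DST}. Let $(C,\sigma)$ be a Toeplitz subshift of entropy $r/\sqrt2$, over the odometer $\varprojlim\Z/n_j\Z$. Let $(\Phi_t)$ be the suspension flow on the one-dimensional continuum $X=(C\times I)/_{(c,1)\sim(\sigma c,0)}$, and let $T=\Phi_{\sqrt2}$. Then $T$ is an almost one-to-one extension of the translation by $\sqrt2$ on $\varprojlim\R/n_j\Z$. That translation is an inverse limit of irrational rotations, so it is minimal, and so is $T$ by Lemma~\ref{lem:a11}(b). The map $\Phi_1$ is a factor of $\sigma\times\id_I$ and contains a copy of $\sigma$, so its entropy is $r/\sqrt2$. By (E2) we get $\htop(T)=r$, and Theorem~\ref{thm:ext} applies.
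\end{proof}

\begin{rem}
These spaces are infinite-dimensional, whereas those in \cite[Section 4]{BCF} are curves. The same proof also produces curves. Replace $I^\N$ and $I^m$ by their subsets of points with at most one nonzero coordinate, choose $(q_i)$ and $\gamma$ in the first of these sets, and take $m_0\geq3$. Then $K_n$ is a star with $m_n$ arms. The bases $X$ used for Theorem~\ref{thm:main} contain no simple triod. So the $K_n$ are the only path components that contain one, and they are again pairwise nonhomeomorphic. Finally, $Y$ is the inverse limit of its projections to the coordinates $(x,y_0,\dots,y_N)$. Each projection is the union of finitely many stars and a copy of an open subset of $X$, so $\dim Y=1$ by the countable sum theorem.
\end{rem}

\section{An almost Slovak space whose minimal maps are all invertible}\label{sec:almost}

We now insert cubes along a line in the flat torus $\T^2=\R^2/\Z^2$. As in \cite{DST,BCO,BCF}, maps will be controlled by their action on a chain of path components.

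Let $v=(\alpha,\beta)$, where $1,\alpha,\beta$ are rationally independent. Put
\[e(t)=tv+\Z^2,\qquad L=e(\R),\qquad J_n=e([n,n+1])\quad(n\in\Z).\]
The map $e$ is injective, and translation by $e(k)$ is minimal for every integer $k\neq0$. Given positive integers $m=(m_n)_{n\in\Z}$, let $Z=Z(v,m)$ be the continuum \eqref{eq:Y} with $X=\T^2$, $t_i=2^{-i}$ and $\rho_n(x)=d(x,J_n)$. The set $W=\pi^{-1}(L)$ is partitioned into
\begin{align*}
C_{2n}&=\pi^{-1}(e(n))\cong I^{m_{n-1}+m_n},\\
C_{2n+1}&=\pi^{-1}\bigl(e((n,n+1))\bigr)\cong(0,1)\times I^{m_n}.
\end{align*}
Since $\pi(\overline{C_{2n+1}})=J_n$, we see that
\begin{equation}\label{eq:chain}
\text{for odd $i$, the set $\overline{C_i}$ lies in $C_{i-1}\cup C_i\cup C_{i+1}$ and meets all three.}
\end{equation}
We call the sets $\pi^{-1}(x+L)$ with $x\notin L$ \emph{lines}.

\begin{lem}\label{lem:Z}
The map $\pi:Z\to\T^2$ is almost one-to-one. The path components of $Z$ are the sets $C_i$ and the lines. Every line is dense, and a path connected subset of a line is either dense in $Z$ or contained in a compact arc of that line.
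\end{lem}

\begin{proof}
Fibers over $\T^2\setminus L$ are points. Let $(x,y)\in W$, and take Euclidean coordinates $(a,b)$ centered at $x$, with the $a$-axis in the direction of $v$. If $x\in e((n,n+1))$, then $\rho_n=|b|$ near $x$. If $x=e(n)$, then $(\rho_{n-1},\rho_n)=(\sqrt{a^2+b^2},b)$ for small $a,b>0$, so this pair takes the value $(t_i,t_j)$ whenever $i$ is large and $j>i$. In both cases there are points $x'$ arbitrarily near $x$ such that, for each $k$ with $\rho_k(x)=0$, we have $\rho_k(x')>0$ and $\gamma(\rho_k(x'))|m_k$ is as close to $y_k$ as we wish. These conditions are open and $L$ has empty interior, so we may take $x'\notin L$. All the other coordinates depend continuously on the base point near $x$. Hence $(x,y)$ is a limit of one-point fibers.

The sets $C_i$ are path connected, and no path leaves them by Lemma~\ref{lem:path}. The map $\pi$ takes $Z\setminus W$ homeomorphically onto $\T^2\setminus L$. A path in $\T^2\setminus L$ lifts to a path in $\R^2$ that avoids a dense family of straight lines parallel to $v$, so the lift stays in one straight line parallel to $v$. The path connected subsets of $\T^2\setminus L$ are therefore the sets $x+e(U)$, where $x\notin L$ and $U\subset\R$ is an interval. Such a set lies in a compact arc of $x+L$ if $U$ is bounded, and is dense otherwise. Lemma~\ref{lem:a11}(a) completes the proof.
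\end{proof}

For a map $g(t)=\pm t+k$ with $k\in\Z$, define $n'$ by $g([n,n+1])=[n',n'+1]$. Let $\Gamma(m)$ be the group of those $g$ for which $m_{n'}=m_n$ for all $n$.

\begin{thm}\label{thm:group}
The group $\HH(Z)$ is isomorphic to $\Gamma(m)$, and $g(t)=\pm t+k$ corresponds to a homeomorphism $\hat g$ covering $x\mapsto\pm x+e(k)$. If all $m_n$ equal $1$, then $Z$ is almost Slovak but not Slovak.
\end{thm}

\begin{proof}
The isometry $x\mapsto\pm x+e(k)$ takes $J_n$ to $J_{n'}$. So for $g\in\Gamma(m)$ we may define $\hat g(x,y)=(\pm x+e(k),y')$, where $y'_{n'}=y_n$. This embeds $\Gamma(m)$ in $\HH(Z)$.

Let $F\in\HH(Z)$. The sets $C_{2n}$ are the compact path components, and the sets $C_{2n+1}$ are those that are neither compact nor dense. So $F$ permutes each of these two families; say $F(C_{2n})=C_{2g(n)}$. By \eqref{eq:chain}, the bijection $g$ takes consecutive integers to consecutive integers. Hence $g(n)=\pm n+k$ and $F(C_{2n+1})=C_{2n'+1}$. Comparing dimensions gives $g\in\Gamma(m)$. Now $\hat g^{-1}\circ F$ preserves the fibers over the dense set $e(\Z)$, so $F=\hat g$ by Lemma~\ref{lem:a11}(c).

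If all $m_n$ equal $1$, then $\Gamma(m)$ is the infinite dihedral group. It is not cyclic, and every square in it is a power of $t\mapsto t+1$. The homeomorphism corresponding to this translation is minimal by Lemma~\ref{lem:a11}(b).
\end{proof}

\begin{thm}\label{thm:noninv}
There is a minimal continuum, neither a circle nor a Slovak space, on which every minimal map is a homeomorphism.
\end{thm}

\begin{proof}
Take $Z$ with all $m_n=1$. It is neither path connected nor Slovak. Let $S$ be the minimal homeomorphism corresponding to $t\mapsto t+1$, so that $S(C_i)=C_{i+2}$. We show that any minimal map $G:Z\to Z$ is a power of $S$.

The map $G$ sends each path component into a path component. Being onto, it sends dense sets to dense sets, and hence lines into lines. Let $i$ be odd. If $G(C_i)\subset C_j$ for some $j$, then $G(\overline{C_i})\subset\overline{C_j}\subset W$, so $G(C_{i\pm1})\subset W$ by \eqref{eq:chain}. Suppose instead that $G(C_i)$ lies in a line $\ell$. Its closure $G(\overline{C_i})$ meets at most three path components, so $G(C_i)$ is not dense. By Lemma~\ref{lem:Z} we get $G(\overline{C_i})\subset\ell$, and so $G(C_{i\pm1})\subset\ell$. Thus either all the sets $C_j$ are mapped into $W$ or none is. Surjectivity excludes the second case.

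We can therefore write $G(C_i)\subset C_{f(i)}$ with $f:\Z\to\Z$. For odd $i$ the sets $C_{f(i\pm1)}$ meet $\overline{C_{f(i)}}$, so
\begin{equation}\label{eq:f}
|f(i\pm1)-f(i)|\leq1,\quad\text{and}\quad f(i\pm1)=f(i)\ \text{ if $f(i)$ is even.}
\end{equation}
Also $f$ has no periodic point, since otherwise finitely many of the sets $\overline{C_i}$ would form a proper closed $G$-invariant set.

Put $\delta(i)=f(i)-i$. By \eqref{eq:f}, $\delta$ is nonincreasing and drops by at most $2$ at each step. It never vanishes. It never drops from $1$ to $-1$, because $f$ would then exchange two neighboring integers. So $\delta$ has constant sign, and being monotone it equals a constant $c$ on some half-line of $\Z$. Applying \eqref{eq:f} at an odd $i$ inside this half-line shows that $c$ is even. Then $S^{-c/2}\circ G$ maps $C_{2n}$ into itself for all $n$ in a half-line. The corresponding points $e(n)$ are dense, so $G=S^{c/2}$ by Lemma~\ref{lem:a11}(c).
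\end{proof}

\section{On decomposable examples}\label{sec:dec}

\begin{thm}\label{thm:dec}
There are uncountably many pairwise nonhomeomorphic decomposable continua of each of the following kinds:
\begin{itemize}
\item[(D1)] Slovak;
\item[(D2)] almost Slovak but not Slovak;
\item[(D3)] minimal with degenerate homeomorphism group.
\end{itemize}
\end{thm}

\begin{proof}
If two proper subcontinua cover $X$, then their preimages are proper subcontinua that cover the space \eqref{eq:Y}. So all our spaces over the circle or the torus are decomposable, and (D3) follows from Theorem~\ref{thm:ext}.

For (D2) take $Z(v,m)$ with all $m_n=1$. For (D1) take $m_n\in\{1,2,3\}$ with $m_n\equiv n\pmod 3$. No reflection preserves this sequence, so $\Gamma(m)$ is generated by $t\mapsto t+3$. By Theorem~\ref{thm:group} and Lemma~\ref{lem:a11}(b), $Z(v,m)$ is Slovak.

It remains to count the spaces $Z$ in these two families. Let $\Theta(Z)$ be the set of all $\theta\in\R/\Z$ such that $\varphi\circ F=\varphi+\theta$ for some $F\in\HH(Z)$ and some map $\varphi:Z\to\R/\Z$. This set is a topological invariant. For a fixed $F$ with an invariant probability measure $\mu$, distinct values of $\theta$ give orthogonal eigenfunctions in the separable space $L^2(\mu)$. Since $\HH(Z)$ is countable, so is $\Theta(Z)$. In both families $\Theta(Z)$ contains $3\alpha$: take for $\varphi$ the first coordinate of $\pi$, and for $F$ the homeomorphism corresponding to $t\mapsto t+3$. As $\alpha$ can be any irrational number, each family has uncountably many homeomorphism types.
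\end{proof}

\end{document}
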